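\documentclass[leqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\pair}[1]{\left\langle#1\right\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Scalar curvature of generic Ricci solitons]
{A short proof of the scalar curvature estimates for generic Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mastrolia, Rigoli and Rimoldi on the
infimum of the scalar curvature of a complete generic Ricci soliton. The lower
bound, the upper bound and the borderline shrinking case all follow from one
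inequality, at a minimum point of one explicit function. No growth condition on
the soliton field is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $(M,g)$ is a complete, connected Riemannian manifold of dimension
$m$, and we also write $\pair{\,,\,}$ for $g$. A smooth vector field $X$ and a
constant $\lambda\in\mathbb{R}$ make $(M,g,X)$ a \emph{Ricci soliton} when
\begin{equation}\label{soliton}
\Ric+\tfrac12\,\mathcal{L}_Xg=\lambda g .
\end{equation}
One speaks of \emph{shrinking}, \emph{steady} and \emph{expanding} solitons for
$\lambda>0$, $\lambda=0$ and $\lambda<0$. A soliton is \emph{gradient} if
$X=\nabla f$ for some function $f$, and the word \emph{generic} signals that
this is not assumed. The operator adapted to \eqref{soliton} is the
$X$--Laplacian
\[
\Delta_Xu=\Delta u-\pair{X,\nabla u}.
\]

For gradient solitons, lower bounds for the scalar curvature $S$ go back to
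B.-L.~Chen \cite{Chen}, Z.-H.~Zhang \cite{ZHZhang} and S.~Zhang \cite{SZhang},
and two-sided bounds for $\inf_MS$ to Pigola, Rimoldi and Setti \cite{PRiS}.
After the work \cite{MR} on bounded fields, Mastrolia, Rigoli and Rimoldi
\cite{MRR} extended these bounds to generic solitons under a growth condition on
$|X|$. That condition was later removed by Catino, Mastrolia, Monticelli and
Rigoli \cite{CMMR}; see also the book \cite{AMR}.

The proofs known to us take one of two routes. That of \cite{MRR,CMMR} starts
from a comparison theorem for the $X$--Laplacian of the distance, which has to be
carried across the cut locus. From it one derives the Omori--Yau maximum
principle, and from that an \emph{a priori} estimate which excludes
$\inf_MS=-\infty$. The borderline shrinking case calls for a further argument
(see Remark \ref{rem:border}). The other route multiplies $S$ by a cutoff
function, as in \cite{ZHZhang,SZhang} and, for generic solitons, in
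\cite[Chapter 2]{Chow}. It is more direct, but it yields only the lower bound. It
also splits into cases, according to the position of the minimum point and the
sign of $\lambda$, and the sharp constant for $\lambda<0$ is reached in
\cite{SZhang} by tuning a family of cutoffs.

Fix a point $o\in M$ and put $r(x)=\dist(o,x)$. Our proof consists in minimizing
\begin{equation}\label{test}
S+\frac{1}{\bigl(1-\eps\log(1+r^2)\bigr)^{2}}
\end{equation}
and letting $\eps\to0$. At the minimum point the added term is bounded in terms
of $S$, simply by comparison with the value at $o$, and its $X$--Laplacian is at
most a constant times $\eps$ times its square. This replaces the Omori--Yau
principle, the \emph{a priori} estimate and the parabolicity argument at once. It
gives both bounds for all signs of $\lambda$ with no case distinction, and the
cut locus plays no role. The following statement is Theorem~1 of \cite{MRR}, with
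its three cases merged and without its hypothesis on $|X|$.

\begin{theorem}\label{ThA}
Let $(M,g,X)$ be a complete Ricci soliton with constant $\lambda$, and set
$S_*=\inf_MS$.
\begin{itemize}
\item[(i)] We have $\min\{0,m\lambda\}\le S_*\le\max\{0,m\lambda\}$.
\item[(ii)] Suppose that $S$ attains its infimum. If $S_*=m\lambda$, then
$\Ric=\lambda g$ and $X$ is Killing. If $S_*=0$, then $\Ric=0$ and
$\mathcal{L}_Xg=2\lambda g$, so that $X$ is homothetic (Killing when
$\lambda=0$).
\item[(iii)] If $\lambda>0$, then $S_*<m\lambda$ unless $M$ is compact,
$\Ric=\lambda g$ and $X$ is Killing.
\end{itemize}
\end{theorem}

Besides the standard curvature identities, the proof uses only the first and
second variation of energy, Hopf's strong maximum principle and, for the
compactness in (iii), Myers' theorem.

\begin{remark}\label{rem:border}
Part (iii) does not assume that the infimum is attained. In \cite{MRR} it is
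deduced from $\Delta_XS\le0$ by an appeal to the maximum principle. On a
noncompact manifold this step needs either a minimum point or the parabolicity
of $\Delta_X$, for which there is a criterion in \cite[Section 3]{CMMR}. In our
proof the minimum points of \eqref{test} stay bounded in this case, and they
accumulate at a minimum point of $S$.
\end{remark}

The same minimization proves the second theorem of \cite{MRR}, again in the
unrestricted form of \cite{CMMR}. Let $T=\Ric-\frac Smg$, let $W$ be the Weyl
tensor, and let an upper asterisk denote the supremum over $M$.

\begin{theorem}\label{ThB}
Let $(M,g,X)$ be a complete Ricci soliton with constant $\lambda$, of dimension
$m\ge3$, such that $S^*$ and $|W|^*$ are finite. If $g$ is not Einstein, then
\[
|T|^*\ge\Lambda:=\frac12\left(\sqrt{m(m-1)}\,\lambda
-\frac{m-2}{\sqrt{m(m-1)}}\,S^*-\sqrt{\frac{m(m-2)}{2}}\,|W|^*\right).
\]
\end{theorem}

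We claim novelty only for the proof, and several of its ideas are borrowed.
Barriers that blow up on the boundary of a ball are due to Keller \cite{Keller}
and Osserman \cite{Osserman}, and support functions for the distance to Calabi
\cite{Calabi}. The variation fields in Lemma \ref{support} are those of Perelman
\cite[Lemma 8.3]{Perelman}, used on gradient solitons in
\cite[Proposition 2.2]{ZHZhang}; we apply them to the energy rather than the
length, so that points near $o$ need no separate treatment. Part (a) of
Proposition \ref{minimum} is a form of the estimate of Cheng and Yau \cite{CY},
and part (b) is a form of Khas'minskii's recurrence test \cite{Kh}. Our
contribution is to obtain both directly from the single function \eqref{test}.

\section{Two basic formulas}

The formulas of this section are known \cite{MR,MRR}. We derive them without the
long commutations used there. Only the first is needed for Theorem \ref{ThA}.
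Components refer to a local orthonormal frame, repeated indices are summed, and
$R_{ik}=R_{ijkj}$.

\begin{lemma}\label{lapS}
On a Ricci soliton,
\begin{equation}\label{eqS}
\tfrac12\Delta_XS=\lambda S-|\Ric|^2=-\tfrac1m\,S(S-m\lambda)-|T|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{soliton}, $\nabla_iX_j=\lambda\delta_{ij}-R_{ij}+\omega_{ij}$ for a
$2$--form $\omega$, and so $\diver X=m\lambda-S$. Insert these into the Ricci
identity $\nabla_j\nabla_iX_j=\nabla_i\diver X+R_{ij}X_j$. Since
$\nabla_jR_{ij}=\frac12\nabla_iS$, we obtain
\[
\tfrac12\nabla_iS=R_{ij}X_j-\nabla_j\omega_{ij}.
\]
Now take the divergence. Every $2$--form satisfies
$\nabla_i\nabla_j\omega_{ij}=0$, because the codifferential squares to zero.
Hence
\[
\tfrac12\Delta S=\tfrac12\pair{\nabla S,X}+R_{ij}\nabla_iX_j
=\tfrac12\pair{\nabla S,X}+\lambda S-|\Ric|^2 .
\]
Finally, $|\Ric|^2=|T|^2+S^2/m$.
\end{proof}

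\begin{lemma}\label{lapT}
On a Ricci soliton of dimension $m\ge3$,
\begin{equation}\label{eqT}
\tfrac12\Delta_X|T|^2=|\nabla T|^2
+2\Bigl(\lambda-\frac{m-2}{m(m-1)}S\Bigr)|T|^2
+\frac{4}{m-2}\tr T^3-2W_{ijks}T_{ik}T_{js}.
\end{equation}
\end{lemma}

\begin{proof}
We use Hamilton's pointwise formula \cite[Section 7]{Hamilton}: if a family of
metrics has velocity $-2\Ric$ at $t=0$, then at $t=0$
\[
\partial_tR_{ik}=\Delta R_{ik}+2R_{ijks}R_{js}-2R_{is}R_{sk}.
\]
Let $\varphi_t$ be the local flow of $X$. By \eqref{soliton} the family
$e^{-2\lambda t}\varphi_t^*g$ has this velocity, and its Ricci tensor is
$\varphi_t^*\Ric$. So the left-hand side equals
\[
(\mathcal{L}_X\Ric)_{ik}=X_s\nabla_sR_{ik}+R_{sk}\nabla_iX_s+R_{is}\nabla_kX_s .
\]
Contract with $T_{ik}$. As $T\circ\Ric$ is symmetric, $\omega$ drops out, and the
last two terms give $2\lambda|T|^2-2\tr(T\circ\Ric^2)$. The cubic terms on the
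two sides cancel, leaving
\[
\tfrac12\Delta_X|T|^2-|\nabla T|^2=T_{ik}\Delta_XR_{ik}
=2\lambda|T|^2-2R_{ijks}T_{ik}R_{js}.
\]
Into the last term substitute $R_{js}=T_{js}+\frac Sm\delta_{js}$ and
\begin{align*}
R_{ijks}=W_{ijks}
&+\frac{T_{ik}\delta_{js}-T_{is}\delta_{jk}+T_{js}\delta_{ik}-T_{jk}\delta_{is}}{m-2}
+\frac{S\,(\delta_{ik}\delta_{js}-\delta_{is}\delta_{jk})}{m(m-1)} .
\end{align*}
This gives
\[
R_{ijks}T_{ik}R_{js}=W_{ijks}T_{ik}T_{js}-\frac{2}{m-2}\tr T^3
+\frac{m-2}{m(m-1)}S|T|^2,
\]
and \eqref{eqT} follows.
\end{proof}

\section{Proof of the results}

We begin by touching $r^2$ from above with a smooth function.

\begin{lemma}\label{support}
Let $(M,g,X)$ be a complete Ricci soliton. There is a constant $C$ such that
every $x\in M$ has a neighborhood carrying a smooth function $q\ge r^2$ which
satisfies, at $x$,
\[
q=r^2,\qquad|\nabla q|=2r,\qquad\Delta_Xq\le C(1+r)-2\lambda r^2 .
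\]
\end{lemma}

\begin{proof}
Choose $K\ge0$ with $\Ric\le Kg$ on the closed unit ball about $o$. Put
$\ell=r(x)$ and let $\gamma:[0,1]\to M$ be a minimizing geodesic from $o$ to $x$,
so that $|\dot\gamma|=\ell$. Set $\tau=1/(1+\ell)$ and
$\eta(t)=\min\{t/\tau,1\}$. For small $v\in T_xM$, let $V$ be the parallel field
along $\gamma$ with $V(1)=v$, and define
\[
q(\exp_xv)=\int_0^1|\dot\gamma_v|^2\,dt,\qquad
\gamma_v(t)=\exp_{\gamma(t)}\bigl(\eta(t)V(t)\bigr).
\]
The function $q$ is smooth near $x$, and $q(x)=\ell^2$. Since $\gamma_v$ joins
$o$ to $\exp_xv$, the Cauchy--Schwarz inequality gives $q\ge r^2$. The first
variation formula gives $\nabla q(x)=2\dot\gamma(1)$.

The curves $s\mapsto\gamma_{sv}(t)$ are geodesics, so the second variation
formula has no boundary terms. Summing it over an orthonormal basis of $T_xM$, we
get
\begin{align*}
\tfrac12\Delta q(x)
&=\int_0^1\bigl(m\dot\eta^2-\eta^2\Ric(\dot\gamma,\dot\gamma)\bigr)\,dt\\
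&=m(1+\ell)+\int_0^\tau(1-\eta^2)\Ric(\dot\gamma,\dot\gamma)\,dt
-\int_0^1\Ric(\dot\gamma,\dot\gamma)\,dt .
\end{align*}
As $\tau\ell<1$, the integral over $[0,\tau]$ is at most $K\tau\ell^2\le K\ell$.
By \eqref{soliton},
$\Ric(\dot\gamma,\dot\gamma)=\lambda\ell^2-\frac{d}{dt}\pair{X,\dot\gamma}$, and
therefore
\[
\tfrac12\Delta_Xq(x)=\tfrac12\Delta q(x)-\pair{X(x),\dot\gamma(1)}
\le m(1+\ell)+K\ell-\lambda\ell^2-\pair{X(o),\dot\gamma(0)}.
\]
Thus $C=2(m+K+|X(o)|)$ works.
\end{proof}

The next result contains the minimization described in the Introduction. The
function $u$ is not assumed to be bounded.

\begin{proposition}\label{minimum}
Let $(M,g,X)$ be a complete Ricci soliton, let $u\in C^2(M)$, and set
$u_*=\inf_Mu\in[-\infty,+\infty)$.
\begin{itemize}
\item[(a)] There is a sequence $\{x_k\}$ in $M$ with
\[
u(x_k)\to u_*\qquad\text{and}\qquad
\liminf_{k\to\infty}\frac{\Delta_Xu(x_k)}{1+u(x_k)^2}\ge0 .
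\]
\item[(b)] If $\lambda>0$, $u_*>-\infty$ and $\Delta_Xu\le0$, then $u$ attains
its infimum.
\end{itemize}
\end{proposition}

\begin{proof}
For $0<\eps\le1$ consider $h_\eps=\bigl(1-\eps\log(1+r^2)\bigr)^{-2}$ on the open
ball where $\eps\log(1+r^2)<1$. This ball has compact closure and
$h_\eps\to+\infty$ at its boundary, so $u+h_\eps$ has a minimum point $x_\eps$.
Write $H=h_\eps(x_\eps)\ge1$. For each fixed $y\in M$ and all small $\eps$ we have
$u(x_\eps)+H\le u(y)+h_\eps(y)$. Since $h_\eps(y)\to1$ as $\eps\to0$, and
$h_\eps(o)=1$, it follows that
\begin{equation}\label{free}
\lim_{\eps\to0}u(x_\eps)=u_*\qquad\text{and}\qquad H\le1+u(o)-u(x_\eps).
\end{equation}

Take $q$ from Lemma \ref{support} at the point $x_\eps$, and put
$\rho=\log(1+q)$. At $x_\eps$,
\[
|\nabla\rho|=\frac{2r}{1+r^2}\le1,\qquad
\Delta_X\rho\le\frac{\Delta_Xq}{1+q}\le
\beta(r):=\frac{C(1+r)-2\lambda r^2}{1+r^2}.
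\]
Near $x_\eps$ we have $(1-\eps\rho)^{-2}\ge h_\eps$, with equality at $x_\eps$.
So the $C^2$ function $u+(1-\eps\rho)^{-2}$ has a local minimum at $x_\eps$, and
its $X$--Laplacian there is nonnegative. By the chain rule,
\begin{equation}\label{key}
\Delta_Xu(x_\eps)\ge-2\eps H^{3/2}\beta\bigl(r(x_\eps)\bigr)-6\eps^2H^2 .
\end{equation}

(a) The function $\beta$ is bounded on $[0,+\infty)$, say $|\beta|\le B$. By
\eqref{key} and \eqref{free},
\[
\Delta_Xu(x_\eps)\ge-(2B+6)\,\eps H^2
\ge-(2B+6)\,\eps\,\bigl(1+u(o)-u(x_\eps)\bigr)^2 .
\]
The quotient $(1+u(o)-s)^2/(1+s^2)$ is bounded for $s\in\mathbb{R}$, so the
points $x_\eps$ with $\eps=1/k$ form the required sequence.

(b) Now $H\le1+u(o)-u_*$ is bounded, and \eqref{key} gives
$\beta(r(x_\eps))\ge-3\eps H^{1/2}$, which tends to $0$ with $\eps$. But
$\beta(t)\to-2\lambda<0$ as $t\to+\infty$. Hence $x_\eps$ stays in a compact set
as $\eps\to0$, and by \eqref{free} $u=u_*$ at any limit point.
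\end{proof}

We recall Hopf's strong maximum principle in the form we need. If
$w\in C^2(M)$ is nonnegative, vanishes at some point, and satisfies
$\Delta_Xw\le aw$ for a continuous function $a$, then $w\equiv0$. This is
\cite[Theorem 3.5]{GT}, applied in coordinate balls with $\max\{a,0\}$ in place
of $a$.

\begin{proof}[Proof of Theorem \ref{ThA}]
(i) Apply Proposition \ref{minimum}(a) to $u=S$. By \eqref{eqS}, the numbers
$s_k=S(x_k)$ tend to $S_*$ and satisfy
\[
\limsup_{k\to\infty}\frac{s_k(s_k-m\lambda)}{1+s_k^2}\le0 .
\]
If $S_*$ were $-\infty$, the quotient would tend to $1$. So $S_*$ is finite and
$S_*(S_*-m\lambda)\le0$, which is (i).

(ii) Suppose that $S_*\in\{0,m\lambda\}$ is attained, and put $w=S-S_*\ge0$. Then
$S(S-m\lambda)=(S+S_*-m\lambda)\,w$, so \eqref{eqS} reads
\[
\Delta_Xw=-\tfrac2m(S+S_*-m\lambda)\,w-2|T|^2 .
\]
The strong maximum principle gives $w\equiv0$, and the same equation then gives
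$T\equiv0$. Thus $\Ric=\frac{S_*}{m}g$ and, by \eqref{soliton},
$\mathcal{L}_Xg=2\bigl(\lambda-\frac{S_*}{m}\bigr)g$.

(iii) By (i), we need only consider $S_*=m\lambda>0$. Then $\Delta_XS\le0$ by
\eqref{eqS}, so the infimum is attained by Proposition \ref{minimum}(b). By (ii),
$\Ric=\lambda g$ and $X$ is Killing, and $M$ is compact by Myers' theorem.
\end{proof}

For Theorem \ref{ThB} we use, as in \cite{MRR}, two algebraic inequalities. They
hold for every trace-free symmetric $2$--tensor $T$ and every Weyl tensor $W$,
and are due to Okumura \cite{Okumura} and Huisken \cite[Lemma 3.4]{Huisken}
respectively:
\begin{equation}\label{algebra}
|\tr T^3|\le\frac{m-2}{\sqrt{m(m-1)}}\,|T|^3,\qquad
|W_{ijks}T_{ik}T_{js}|\le\sqrt{\frac{m-2}{2(m-1)}}\,|W|\,|T|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThB}]
Since $g$ is not Einstein, $|T|^*>0$, and we may assume $|T|^*<+\infty$. From
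\eqref{eqT} and \eqref{algebra},
\[
\tfrac12\Delta_X|T|^2\ge\frac{4}{\sqrt{m(m-1)}}\,|T|^2\bigl(\Lambda-|T|\bigr).
\]
Proposition \ref{minimum}(a), applied to the bounded function $u=-|T|^2$, gives a
sequence along which $|T|\to|T|^*$ and $\limsup\Delta_X|T|^2\le0$. Therefore
$(|T|^*)^2(\Lambda-|T|^*)\le0$, that is, $|T|^*\ge\Lambda$.
\end{proof}

\begin{remark}
The proofs of Lemma \ref{support} and Proposition \ref{minimum} use only the
inequality $\Ric+\frac12\mathcal{L}_Xg\ge\lambda g$. The term $-2\lambda r^2$ in
Lemma \ref{support} cannot be improved: on $\mathbb{R}^m$ with $X(x)=\lambda x$
and $o=0$ one has $\Delta_Xr^2=2m-2\lambda r^2$. The logarithm in \eqref{test}
turns this term into a bounded one, which is why expanding solitons need no
separate argument.
\end{remark}

\end{document}
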